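\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,stmaryrd,bm}
\usepackage[final]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A_Q}
\newcommand{\de}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\etaa}{\bm\eta}
\newcommand{\D}{\textup{Dir}}
\newcommand{\sing}{\mathrm{Sing}}
\newcommand{\pt}[1]{\left\llbracket #1\right\rrbracket}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Counting $Q$-points with the three circles theorem]{Counting the $Q$-points of planar multivalued harmonic functions with the three circles theorem}
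\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of an estimate of Ghiraldin and Spolaor: in an interior ball, a planar $Q$-valued energy minimizing map of frequency $I$ has at most $C^I$ singular points of multiplicity $Q$. The constant $C$ that we obtain does not depend on $I$.
\end{abstract}

\maketitle

$\D$-minimizing $Q$-valued functions are Almgren's linear model for the branching of area minimizing currents \cite{Alm}. Their singular set has codimension at least two, and on planar domains it is discrete \cite{DS}. Ghiraldin and Spolaor \cite{GS} estimated the number of singular points of highest multiplicity in terms of the frequency, and showed by an example that points of lower multiplicity admit no such estimate. This note contains a new proof of their theorem. The notation is recalled in Section~\ref{s:prel}.

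\begin{theorem}\label{t:main}
Let $f\in W^{1,2}(B_2,\A(\R^n))$ be $\D$-minimizing in $B_2\subset\R^2$, and assume that $g:=\sum_l\pt{f_l-\etaa\circ f}$ is not identically $Q\pt0$. Then
\[
\mathcal H^0\bigl(\{x\in B_{1/2}\,:\,f(x)=Q\pt p\text{ for some }p\in\R^n\}\bigr)\le C^{\,I_g(0,2)},
\]
where $C=C(n,Q)$ and
\[
I_g(0,2):=\frac{2\int_{B_2}|Dg|^2}{\int_{\de B_2}|g|^2}\,.
\]
\end{theorem}

In the excluded case $f$ has no singular points. In \cite{GS} the integer $Q$ is fixed and the constant is written $C(n)$. It necessarily depends on $Q$ as well.

\begin{example}
For $Q\ge2$, the function $f_\eps(z)=\sum_{w^Q=z^2-\eps^2}\pt w$ has zero average, and it is $\D$-minimizing because its graph is a complex curve \cite{Spa}. It has two singular points $\pm\eps$ of multiplicity $Q$, and $I_{f_\eps}(0,2)\to2/Q$ as $\eps\to0$. Hence $C(2,Q)\ge2^{Q/2}$.
\end{example}

The proof in \cite{GS} first bounds the frequency in interior balls. One compactness argument then shows that a map with almost constant frequency is close to a homogeneous minimizer, and a second one shows that homogeneous minimizers stay away from $Q\pt0$ in annuli. Local finiteness and an iterated Vitali covering conclude. In the arXiv version, which is the one we consulted, both compactness arguments are carried out under a bound $\Delta_0$ on the frequency. The resulting constants, and with them the base of the exponential, may therefore depend on $\Delta_0$. The constant in the Minkowski estimate of \cite[Theorem 2.5]{DMSV}, which holds in all dimensions, also depends on a frequency bound in an unspecified way.

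Our starting point is that $\log|g|$ would be subharmonic if the Hopf differential of $g$ vanished. We cancel this differential by appending to $g$ one homogeneous harmonic function for each of its Taylor coefficients. Hadamard's three circles theorem, centered at one $Q$-point, then provides a monotone quantity. The same theorem, centered at a second $Q$-point, controls the map in a ball whose relative size is the inverse of the growth rate. At that scale a single short compactness lemma applies, and no trace of the frequency is left in it. Homogeneous minimizers, the frequency at other centers and Vitali coverings are not needed.

Several ideas are borrowed. From \cite{GS} we take the general plan, namely a monotone quantity which has to drop across each annulus containing a $Q$-point, and the final obstruction, namely that a minimizer cannot vanish on a segment. Our counting argument is a shortened form of theirs, which was adapted from \cite{NV}. Making a map conformal by adding harmonic components goes back to \cite{Sch,Gru} and, for $Q$-valued maps, to \cite{Lin,HS}; we have not seen elsewhere the term by term choice made here. The subharmonicity of $\log|X|$ for conformal harmonic maps $X$ is classical \cite{BR}, and the central index of a power series comes from Wiman--Valiron theory \cite{Hay}.

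There are four sections. The first lists the facts we quote, and the second constructs the subharmonic function and bounds its growth. The third proves that a small drop excludes $Q$-points, and the last one counts.

\section{Notation and preliminary results}\label{s:prel}

We follow the notation of \cite{DS} and identify $\R^2$ with $\C$. For a $Q$-valued function $g=\sum_{l=1}^Q\pt{g_l}$ we write $|g|^2=\sum_l|g_l|^2$, $|Dg|^2=\sum_l|Dg_l|^2$ and $\etaa\circ g=\frac1Q\sum_lg_l$. We call $g$ $\D$-minimizing if it minimizes $\int|Dg|^2$ among the maps with the same trace. This property is invariant under conformal changes of variable. A point is regular if, in a neighborhood of it, the sheets $g_l$ can be chosen analytic, any two of them being either identical or everywhere different. By minimality they are then harmonic. The remaining points form the set $\sing(g)$. The Hopf differential of $g$ is
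\[
\varphi_g:=\sum_l(\de_1g_l-\ii\,\de_2g_l)^2 ,
\]
where the square is the complex bilinear one on $\C^n$. Note that $|\varphi_g|\le|Dg|^2$. The letter $C$ denotes positive constants which depend only on $n$ and $Q$.

\begin{theorem}[{\cite{DS}}]\label{t:known}
Let $g\in W^{1,2}(B_2,\A(\R^n))$ be $\D$-minimizing.
\begin{itemize}
\item[(i)] \textup{(Theorem 3.9)} $[g]_{C^{0,1/Q}(\overline B_r)}\le C(n,Q,r)\|Dg\|_{L^2(B_2)}$ for every $r<2$.
\item[(ii)] \textup{(Theorem 0.11)} $\sing(g)$ is relatively closed and at most countable.
\item[(iii)] \textup{(Proposition 3.1)} The tensor $2\sum_l\de_jg_l\cdot\de_kg_l-\delta_{jk}|Dg|^2$ is weakly divergence free. Equivalently, by Weyl's lemma, $\varphi_g$ is holomorphic.
\item[(iv)] \textup{(Corollary 3.18)} If $H(r):=\int_{\de B_r}|g|^2$ is positive for $0<r\le2$, then $H(r)/r\ge(r/2)^{2I_g(0,2)}H(2)/2$ for these $r$.
\item[(v)] \textup{(Proposition 3.20)} If $\D$-minimizing maps in $B_2$ with equibounded energies converge locally uniformly, then their limit is $\D$-minimizing in $B_1$ and the energies in $B_1$ converge.
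\item[(vi)] \textup{(Lemma 3.23)} $\etaa\circ g$ is harmonic and $\sum_l\pt{g_l-\etaa\circ g}$ is $\D$-minimizing.
\end{itemize}
\end{theorem}

We also use two facts on subharmonic functions \cite[Theorems 2.6.8 and 3.6.1]{Ran}. The first is the three circles theorem: if $v\not\equiv-\infty$ is subharmonic in a ball centered at $z_0$, then $\max_{\de B_r(z_0)}v$ is a nondecreasing convex function of $\log r$. The second is that a continuous function with values in $[-\infty,\infty)$ which is subharmonic outside a closed countable set is subharmonic.

\begin{lemma}\label{l:segment}
If $g$ is $\D$-minimizing in a ball, $\etaa\circ g=0$ and $|g|$ vanishes on a segment, then $g\equiv Q\pt0$.
\end{lemma}

\begin{proof}
By Theorem~\ref{t:known}(ii) the segment contains a regular point. All the sheets agree there, so they agree nearby, and they vanish because their average does. Now $|g|^2$ is analytic on the regular set, which is connected and dense.
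\end{proof}

By (vi) and a normalization, it suffices to prove Theorem~\ref{t:main} in the following setting.

\begin{assumption}\label{a:main}
The map $g$ is $\D$-minimizing in $B_2$, with $\etaa\circ g=0$ and $\int_{B_2}|Dg|^2=1$, and the set $D_Q:=\{x\in B_{1/2}:g(x)=Q\pt0\}$ is not empty. We write $I:=I_g(0,2)$.
\end{assumption}

Observe that (iv) applies to $g$. Indeed, if $H(r)=0$ then $|g|$ vanishes in $B_r$ by minimality, and hence everywhere by Lemma~\ref{l:segment}.

\section{Interior bounds on the growth}\label{s:growth}

In this section and the next we fix $x\in D_Q$ and use the coordinate $w=s+\ii\theta$, with $s<\log\frac54$. The map $F(w):=g(x+e^w)$ is $\D$-minimizing in every ball of radius less than $\pi$ contained in this half-plane. Its Hopf differential is
\[
\varphi_F(w)=e^{2w}\varphi_g(x+e^w)=\sum_{k\ge2}a_ke^{kw}.
\]
Since $\varphi_g$ is holomorphic and $\int_{B_2}|\varphi_g|\le1$, it is bounded by $C$ in $B_{5/4}(x)$. Hence $|a_k|\le C(4/5)^k$. Choose $b_k\in\C$ with $b_k^2=-a_k$, and set
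\[
E_k:=b_ke^{kw/2},\qquad h_k:=\frac2k\bigl(\sqrt2\,\re E_k,\ \im E_k\bigr),\qquad c_k(s):=|a_k|e^{ks}.
\]
The map $h_k$ is harmonic, its Hopf differential is $2E_k^2-E_k^2=-a_ke^{kw}$, and
\begin{equation}\label{e:hk}
\de_sh_k=\frac k2\,h_k,\qquad c_k\le|\de_sh_k|^2\le2c_k .
\end{equation}
Near a regular point of $F$, the $\ell^2$-valued map
\[
X:=(F_1,\dots,F_Q,h_2,h_3,\dots)
\]
is therefore harmonic with zero Hopf differential, that is
\begin{equation}\label{e:conf}
\Delta X=0,\qquad|\de_sX|=|\de_\theta X|,\qquad\de_sX\cdot\de_\theta X=0 .
\end{equation}
All the series involved converge locally uniformly with their derivatives, and the order of the sheets plays no role. The function $u:=|X|^2=|F|^2+\sum_k|h_k|^2$ is defined and continuous in the whole half-plane, and it is $2\pi$-periodic in $\theta$.

\begin{lemma}\label{l:sub}
The function $\log u$ is subharmonic. Moreover, for every $\alpha\in\R$,
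\begin{equation}\label{e:remainder}
\Delta(e^{-2\alpha s}u)\ge4e^{-2\alpha s}|\de_sX-\alpha X|^2\quad\text{in the sense of distributions.}
\end{equation}
\end{lemma}

\begin{proof}
At regular points, \eqref{e:conf} gives $\Delta u=4|\de_sX|^2$ and, by Bessel's inequality,
\[
|\nabla u|^2=4(X\cdot\de_sX)^2+4(X\cdot\de_\theta X)^2\le4|X|^2|\de_sX|^2=u\,\Delta u .
\]
So $\log u$ is subharmonic outside the closed countable set $\sing(F)$, and hence everywhere. In particular $\Delta(e^{-2\alpha s}u)$ is a nonnegative measure. On the regular set it equals $e^{-2\alpha s}(\Delta u-4\alpha\,\de_su+4\alpha^2u)$, which is the right hand side of \eqref{e:remainder}.
\end{proof}

\begin{proposition}[Growth bound]\label{p:growth}
The function $m(s):=\frac12\log\max_\theta u(s+\ii\theta)$ is convex. There is a positive integer $\Lambda\le CI$ such that its right derivative satisfies
\[
\frac1Q\le m'(s)\le\Lambda\qquad\text{for every }s\le-1 .
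\]
\end{proposition}

\begin{proof}
By Theorem~\ref{t:known}(i) and \eqref{e:hk}, we have $u\le Ce^{2s/Q}$ for $s\le0$. As a function of $z=x+e^w$, $\log u$ thus extends subharmonically to $z=x$, and $m$ is convex and nondecreasing by the three circles theorem. Since $m(s)\le C+s/Q$ as $s\to-\infty$, convexity forces $m'\ge1/Q$.

Let $s_*:=\log\frac34>-1$. We have $H(2)=2/I$, so by Theorem~\ref{t:known}(iv) the average of $|g|^2$ on $\de B_{1/4}$ is at least $8^{-2I}/(2\pi I)$. This circle lies in $B_{3/4}(x)$, and hence
\[
\frac{8^{-2I}}{2\pi I}\le e^{2m(s_*)}\le e^{2m(0)}\le C .
\]
These inequalities give first $I\ge1/C$ and then $m(0)-m(s_*)\le CI$. By convexity $m'\le CI$ on $(-\infty,s_*]$, and we let $\Lambda:=\lceil CI\rceil$.
\end{proof}

\section{Small drop excludes $Q$-points}

Let $\nu(s)$ be the central index of the truncated series $\sum_{k\le4\Lambda}a_ke^{kw}$, that is the largest $k\in\{2,\dots,4\Lambda\}$ at which $k\mapsto c_k(s)$ attains its maximum over this range. It is nondecreasing in $s$. In place of the frequency we use the nondecreasing function
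\begin{equation}\label{e:sigma}
\sigma:=m'+\nu,\qquad0\le\sigma\le5\Lambda\quad\text{on }(-\infty,-1].
\end{equation}
The idea is that, where $m'$ is almost constant, $X$ almost solves $\de_sX=m'X$. Where $\nu$ is constant, the appended components cannot be much larger than $F$. The next two lemmas say that these properties are incompatible with the presence of a $Q$-point.

\begin{lemma}\label{l:index}
Let $s_0\le-21$ and $0<\alpha\le\Lambda$, and assume $\nu(s_0-20)=\nu(s_0+20)$. Then, at the regular points with $|s-s_0|\le2$,
\[
|\de_sX|^2\le5|DF|^2+24|\de_sX-\alpha X|^2 .
\]
\end{lemma}

\begin{proof}
Denote the common value by $\nu$. For $k\le4\Lambda$ we have $c_k\le c_\nu$ at both $s_0\pm20$, so $c_k\le e^{-2|k-\nu|}c_\nu$ for $|s-s_0|\le2$. The sum of these terms over $k\ne\nu$ is at most $c_\nu/3$. With $T:=\sum_{k>4\Lambda}c_k$ we deduce
\[
|DF|^2\ge|\varphi_F|\ge\tfrac23c_\nu-T,\qquad\sum_kc_k\le\tfrac43c_\nu+T\le2|DF|^2+3T .
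\]
For $k>4\Lambda\ge4\alpha$, \eqref{e:hk} gives $c_k\le|\de_sh_k|^2\le4|\de_sh_k-\alpha h_k|^2$. Hence $T\le4|\de_sX-\alpha X|^2$. The claim follows, because $|\de_sX|^2\le|DF|^2+2\sum_kc_k$.
\end{proof}

\begin{lemma}\label{l:compact}
For every $K\ge1$ there is $\eps=\eps(n,Q,K)>0$ with the following property. If $G$ is $\D$-minimizing in $B_2$, $\etaa\circ G=0$, $G(0)=Q\pt0$ and
\begin{equation}\label{e:K}
\frac1K\le\int_{B_1}|DG|^2\le\int_{B_2}|DG|^2\le K,
\end{equation}
then $\int_{B_2}\sum_l|\de_1G_l-G_l/Q|^2\ge\eps$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence $G^j$ of such maps along which the last integral tends to zero. By Theorem~\ref{t:known}(i) and (v), a subsequence converges locally uniformly to a map $G$ which is $\D$-minimizing in $B_1$, with positive energy, zero average and $G(0)=Q\pt0$. By the Cauchy--Schwarz inequality, $\de_1|G^j|-|G^j|/Q\to0$ in $L^2$. Thus $\de_1|G|=|G|/Q$ in the sense of distributions, and $e^{-x_1/Q}|G|$ is constant on horizontal chords. In particular $|G|$ vanishes on the horizontal diameter of $B_1$, which contradicts Lemma~\ref{l:segment}.
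\end{proof}

\begin{proposition}[Uniform drop]\label{p:drop}
There is $\delta=\delta(n,Q)\in(0,1)$ such that, for every $s_0\le-21$,
\[
\sigma(s_0+20)-\sigma(s_0-20)\le\delta\quad\Rightarrow\quad D_Q\cap\de B_{e^{s_0}}(x)=\emptyset .
\]
\end{proposition}

\begin{proof}
Assume that the drop is at most $\delta<1$ and that $F(w_0)=Q\pt0$ for some $w_0$ with $\re w_0=s_0$. Set $\alpha:=m'(s_0)\in[1/Q,\Lambda]$. On $[s_0-20,s_0+20]$ the integer $\nu$ is constant and $|m'-\alpha|\le\delta$. Consider
\[
v:=e^{-2m(s_0)-2\alpha(s-s_0)}\,u,\qquad S(r):=\max_{\overline B_r(w_0)}v,\qquad\rho:=\frac1{Q\alpha}\le1 .
\]
The bound on $m'$ gives $S(20)\le e^{40\delta}$. The periodic function $v$ takes the value $1$ on the line $s=s_0$, so $S(4)\ge1$. Since $\log v$ is subharmonic, the three circles theorem shows that $S(5r)/S(r)$ is nondecreasing in $r$. Therefore
\begin{equation}\label{e:doubling}
\frac{S(5\rho)}{S(\rho)}\le\frac{S(20)}{S(4)}\le e^{40\delta}.
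\end{equation}

We now rescale. With $\lambda:=e^{-m(s_0)}S(5\rho)^{-1/2}$ and $\zeta=\zeta_1+\ii\zeta_2\in B_5$, let
\[
Y(\zeta):=\lambda X(w_0+\rho\zeta),\qquad G(\zeta):=\lambda F(w_0+\rho\zeta),\qquad R:=|\de_1Y-Y/Q| .
\]
The function $\psi:=e^{-2\zeta_1/Q}|Y|^2=v(w_0+\rho\zeta)/S(5\rho)$ is subharmonic and at most $1$ in $B_5$. By \eqref{e:doubling}, $\psi(\zeta_*)\ge1-40\delta$ at some point $\zeta_*\in\overline B_1$. Since $B_3\subset B_4(\zeta_*)\subset B_5$, the mean value inequality yields
\begin{equation}\label{e:psi}
\int_{B_3}(1-\psi)\le C\delta .
\end{equation}
After rescaling, \eqref{e:remainder} reads $\Delta\psi\ge4e^{-2\zeta_1/Q}R^2$. We test it with a fixed function $0\le\chi\in C_c^\infty(B_3)$ equal to $1$ in $B_2$, and obtain
\begin{equation}\label{e:R}
\int_{B_2}R^2\le C\int(\psi-1)\,\Delta\chi\le C\delta .
\end{equation}

By \eqref{e:conf} and Lemma~\ref{l:index} respectively, almost everywhere in $B_2$ we have
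\begin{align*}
|DG|^2&\le2|\de_1Y|^2\le4Q^{-2}|Y|^2+4R^2,\\
Q^{-2}|Y|^2&\le2|\de_1Y|^2+2R^2\le10|DG|^2+50R^2 .
\end{align*}
Moreover $e^{-4}\psi\le|Y|^2\le e^4$ in $B_2$. By \eqref{e:psi} and \eqref{e:R}, $G$ therefore satisfies \eqref{e:K} with some $K=K(n,Q)$, provided $\delta$ is small in terms of $n$ and $Q$. Also, $G$ has zero average, $G(0)=Q\pt0$, and $G$ is $\D$-minimizing in $B_2$ because $2\rho<\pi$. Lemma~\ref{l:compact} then gives
\[
\eps(n,Q,K)\le\int_{B_2}R^2\le C\delta,
\]
which is false for $\delta=\delta(n,Q)$ small enough.
\end{proof}

\section{Covering argument and proof of Theorem~\ref{t:main}}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Under Assumption~\ref{a:main}, it is enough to bound the cardinality of an arbitrary finite nonempty set $Z_0\subset D_Q$. There is an absolute constant $M$ such that every planar set of diameter $d$ is the union of $M$ sets of diameter at most $e^{-41}d$. As long as $Z_j$ has more than one point, we can thus choose $Z_{j+1}\subset Z_j$ with
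\[
\#Z_{j+1}\ge\frac{\#Z_j}M,\qquad\operatorname{diam}Z_{j+1}\le e^{-41}\operatorname{diam}Z_j .
\]
The process ends with a single point, $Z_J=\{x\}$, and $\#Z_0\le M^J$.

For each $j<J$ there is $y_j\in Z_j$ with $\frac12\operatorname{diam}Z_j\le|y_j-x|\le\operatorname{diam}Z_j$. The numbers $t_j:=\log|y_j-x|$ satisfy $t_0\le0$ and $t_{j+1}<t_j-40$. So the intervals $[t_j-20,t_j+20]$ with $1\le j<J$ are disjoint and contained in $(-\infty,-1]$. By Proposition~\ref{p:drop}, the function $\sigma$ associated with $x$ increases by more than $\delta$ on each of them. From \eqref{e:sigma} and $1\le\Lambda\le CI$ we conclude that
\[
J\le1+\frac{5\Lambda}\delta\le CI,\qquad\text{and hence}\qquad\#Z_0\le(M^C)^I.\qedhere
\]
\end{proof}

\end{document}
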